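\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[text={6.5in,9in},centering,letterpaper]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\HFred}{HF_{\mathrm{red}}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\area}{area}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}

\title{A short proof of the rank inequalities for Seifert homology spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Karakurt and Lidman showed that $|\deg f|\rank\HFred(Y)\leq\rank\HFred(Y')$ for every map $f:Y'\to Y$ of Seifert homology spheres. We give a short proof of this theorem and of their three accompanying rank inequalities. We rewrite N\'emethi's formula for the rank as the minimum of an explicit sum of triangular numbers, and compare these sums directly. An argument with Fuchsian groups takes the place of the classification of non-zero degree maps between Seifert fibered spaces.
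\end{abstract}

\maketitle

\section{Introduction}

The Heegaard Floer homology of a Seifert fibered integral homology sphere, or \emph{Seifert homology sphere}, can be computed combinatorially. Ozsv\'ath and Szab\'o \cite{OSplumb} expressed it through the intersection lattice of a plumbing, N\'emethi \cite{N} reduced it to one sequence of integers, and Can and Karakurt \cite{CK} described that sequence by a numerical semigroup.

Building on this work, Karakurt and Lidman \cite{KL} compared the ranks of $\HFred$ for different Seifert homology spheres. They develop a theory of abstract delta sequences with several classes of morphisms (embeddings, right-veering maps, immersions, and semi-immersions with control functions), and then construct such morphisms from the semigroups. Karakurt, Lidman and Tweedy \cite{KLT} later gave a second proof of one of these inequalities, in a stronger form, using correction terms of splices and the Casson invariant.

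Our aim is to obtain all three inequalities of \cite{KL} from a single formula, and then to give a direct proof of their theorem on mapping degrees. Throughout, a \emph{tuple} $\bp=(p_1,\ldots,p_l)$ consists of pairwise coprime positive integers, and $\Sigma(\bp)$ is the Seifert homology sphere with these multiplicities. Entries equal to $1$ are allowed and have no effect. Orientations can be ignored, since $\rank\HFred$ does not depend on them \cite[Proposition 2.5]{OSprop}. For $s,t\in\R$ put
\begin{equation}\label{eq:F}
T(s)=\frac{\lfloor s\rfloor(\lfloor s\rfloor-1)}{2},\qquad
F_\bp(t)=\sum_{x_1=0}^{p_1-1}\cdots\sum_{x_l=0}^{p_l-1}T\Bigl(t+\frac{x_1}{p_1}+\cdots+\frac{x_l}{p_l}\Bigr).
\end{equation}
The function $T$ takes non-negative integer values and vanishes exactly on $[0,2)$.

\begin{theorem}\label{thm:formula}
For every tuple $\bp$ we have $\displaystyle\rank\HFred(\Sigma(\bp))=\min_{t\in\R}F_\bp(t)$.
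\end{theorem}

\subsection{Rank inequalities}
Each multiplicity enters \eqref{eq:F} through its own summation, so one or two of them can be changed while the others are left alone. This gives the following results of \cite{KL} in a few lines each.

\begin{theorem}[Branched covers]\label{thm:branched}
If $n\geq1$ is coprime to $p_1,\ldots,p_{l-1}$, then
\[
n\rank\HFred(\Sigma(p_1,\ldots,p_l))\leq\rank\HFred(\Sigma(p_1,\ldots,p_{l-1},np_l)).
\]
\end{theorem}

\begin{theorem}[Vertical pinches]\label{thm:pinch}
For $1\leq k<l$,
\[
\rank\HFred(\Sigma(p_1,\ldots,p_k,p_{k+1}\cdots p_l))\leq\rank\HFred(\Sigma(p_1,\ldots,p_l)).
\]
\end{theorem}

\begin{theorem}[Partial order]\label{thm:order}
If the tuples $\bp$ and $\bq$ have the same length and, after reordering, $p_i\leq q_i$ for all $i$, then
\[
\rank\HFred(\Sigma(\bp))\leq\rank\HFred(\Sigma(\bq)).
\]
\end{theorem}

\subsection{Non-zero degree maps}
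The main theorem of \cite{KL} is the following.

\begin{theorem}\label{thm:main}
Every map $f:Y'\to Y$ of Seifert homology spheres satisfies
\[
|\deg f|\rank\HFred(Y)\leq\rank\HFred(Y').
\]
\end{theorem}

In \cite{KL} this is reduced to Theorems~\ref{thm:branched} and~\ref{thm:pinch} through Rong's factorization of $f$ into pinches and a branched cover \cite{R1}, the effect of these factors on Seifert invariants \cite{H,NR,R2}, and a Riemann--Hurwitz case analysis credited to Agol. We do not factor $f$. We show that the degree it induces on base orbifolds is also the degree of an endomorphism of a Fuchsian group, and hence is at most one. The reduction is then a matter of divisibility.

Besides orientation independence, the only input from Floer theory is N\'emethi's calculation, which is also the starting point of \cite{KL}. The topological input consists of textbook facts, listed in Section~\ref{ss:fuchsian}. No result of \cite{CK}, \cite{KL} or \cite{KLT} is assumed.

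Theorem~\ref{thm:formula} is proved in Section~\ref{sec:formula}, and the three inequalities in Sections~\ref{sec:branched}, \ref{sec:order} and~\ref{sec:pinch}. Section~\ref{sec:maps} contains the proof of Theorem~\ref{thm:main}. Section~\ref{sec:discussion} compares the method with the earlier ones.

\section{Calculating the rank}\label{sec:formula}

We write
\[
B_\bp=\prod_{i=1}^l\{0,\ldots,p_i-1\},\qquad w_\bp(x)=\sum_{i=1}^l\frac{x_i}{p_i},\qquad P=p_1\cdots p_l,
\]
so that $F_\bp(t)=\sum_{x\in B_\bp}T(t+w_\bp(x))$. For an integer $k$, let $k^{\pm}=\max\{\pm k,0\}$.

Suppose that $l\geq3$ and all $p_i\geq2$. The normalized Seifert invariants of $\Sigma(\bp)$ are the integers $e_0$ and $0<p_i'<p_i$ with $e_0+\sum_i p_i'/p_i=-1/P$. This equation shows that $p_i'$ is coprime to $p_i$. For every $n\in\Z$ define
\[
\Delta(n)=1-e_0n-\sum_{i=1}^l\Bigl\lceil\frac{np_i'}{p_i}\Bigr\rceil .
\]

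\begin{theorem}[N\'emethi, Section 11.13 and Corollary 3.7 of \cite{N}]\label{thm:nemethi}
With this notation,
\[
\rank\HFred(\Sigma(\bp))=\sum_{n\geq0}\Delta(n)^-+\min_{m\geq0}\sum_{0\leq n<m}\Delta(n).
\]
\end{theorem}

We evaluate this expression one residue class modulo $P$ at a time.

\begin{proof}[Proof of Theorem~\ref{thm:formula}]
Deleting entries equal to $1$ changes neither side. If at most two entries remain, then $\Sigma(\bp)=S^3$ and $F_\bp(0)=0$, so both sides vanish. We may therefore assume that Theorem~\ref{thm:nemethi} applies.

For $n\in\Z$ define $x(n)\in B_\bp$ by $x_i(n)\equiv-np_i'\pmod{p_i}$. Then $\lceil np_i'/p_i\rceil=(np_i'+x_i(n))/p_i$, so
\begin{equation}\label{eq:delta}
\Delta(n)=1+\frac nP-w_\bp(x(n)).
\end{equation}
By the Chinese remainder theorem, $n\mapsto x(n)$ identifies $\Z/P\Z$ with $B_\bp$. By \eqref{eq:delta}, the function $\Delta$ takes every integer value exactly once on each residue class.

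For $m\in\Z$ consider the following sum, in which $n$ ranges over all integers:
\[
R(m)=\sum_{n<m}\Delta(n)^++\sum_{n\geq m}\Delta(n)^-.
\]
Fix $x\in B_\bp$ and put $J=\lfloor w_\bp(x)-m/P\rfloor$. For $n$ in the class of $x$, equation \eqref{eq:delta} gives
\[
n\geq m\iff 1-\Delta(n)\leq w_\bp(x)-m/P\iff\Delta(n)>-J.
\]
This class therefore contributes $\sum_{k\leq-J}k^++\sum_{k>-J}k^-$ to $R(m)$. The contribution is $1+\cdots+|J|$ if $J\leq0$, and $1+\cdots+(J-1)$ if $J\geq1$. In both cases it equals $J(J-1)/2$. Hence
\[
R(m)=F_\bp(-m/P).
\]
Since $F_\bp(t)$ depends only on $\lfloor Pt\rfloor$, we get $\min F_\bp=\min_{m\in\Z}R(m)$.

Now $R(m+1)-R(m)=\Delta(m)$, and \eqref{eq:delta} shows that the integer $\Delta(n)$ is at most $0$ for $n<0$. Thus $R(0)=\sum_{n\geq0}\Delta(n)^-$, and $R$ attains its minimum at some $m\geq0$. This minimum is the expression in Theorem~\ref{thm:nemethi}.
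\end{proof}

For example, the values of $w_{(2,3,7)}$ range from $0$ to $85/42$, so no translate of them fits in $[0,2)$. Only the largest lies outside $[0,2)$, so $F_{(2,3,7)}(0)=1$ and $\HFred(\Sigma(2,3,7))$ has rank $1$. The values of $w_{(2,3,5)}$ range from $0$ to $59/30$, so $\HFred(\Sigma(2,3,5))$ has rank $0$.

\begin{remark}
Equation \eqref{eq:delta} is used by Can and Karakurt \cite[Section 3]{CK}, who interpret $\sum_{n\geq0}\Delta(n)^-$ as a lattice point count. Seetharaman, Yue and Zhu \cite[Section 3]{SYZ} also extend $\Delta$ to all of $\Z$ and study it on residue classes, in their case modulo $p_1\cdots p_{l-1}$.
\end{remark}

If a tuple is split into two parts $\bu$ and $\bv$, then \eqref{eq:F} gives
\begin{equation}\label{eq:split}
F_{(\bu,\bv)}(t)=\sum_{x\in B_\bu}F_\bv(t+w_\bu(x)).
\end{equation}

\section{Proof of the inequality for branched covers}\label{sec:branched}

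\begin{proof}[Proof of Theorem~\ref{thm:branched}]
Each integer $0\leq y<np_l$ is uniquely of the form $nx_l+k$ with $0\leq x_l<p_l$ and $0\leq k<n$, and then $y/(np_l)=x_l/p_l+k/(np_l)$. Consequently, for every $t$,
\[
F_{(p_1,\ldots,p_{l-1},np_l)}(t)=\sum_{k=0}^{n-1}F_\bp\Bigl(t+\frac{k}{np_l}\Bigr)\geq n\min F_\bp .
\]
Apply Theorem~\ref{thm:formula}.
\end{proof}

\section{Proof of the inequality for the partial order}\label{sec:order}

\begin{proof}[Proof of Theorem~\ref{thm:order}]
Write $T=T_-+T_+$, where $T_-(s)=T(\min\{s,0\})$ is non-increasing and $T_+(s)=T(\max\{s,0\})$ is non-decreasing. Both are non-negative. The maps $x\mapsto x$ and $x\mapsto x+\bq-\bp$ are injections $B_\bp\to B_\bq$, and
\[
\frac{x_i}{q_i}\leq\frac{x_i}{p_i}=1-\frac{p_i-x_i}{p_i}\leq1-\frac{p_i-x_i}{q_i}=\frac{x_i+q_i-p_i}{q_i}.
\]
Hence, for all $x\in B_\bp$ and $t\in\R$,
\[
T(t+w_\bp(x))\leq T_-(t+w_\bq(x))+T_+(t+w_\bq(x+\bq-\bp)).
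\]
Summing over $x$ gives $F_\bp(t)\leq F_\bq(t)$. Apply Theorem~\ref{thm:formula}.
\end{proof}

\section{Proof of the inequality for pinches}\label{sec:pinch}

Among lists of integers with a given length and sum, a convex function has the smallest total on the list whose entries are as equal as possible. The pinch inequality is an instance of this principle.

\begin{lemma}\label{lem:pinch}
Let $q,r$ be coprime positive integers and put $\delta=(q-1)(r-1)/(2qr)$. Then $F_{(q,r)}(s)\geq F_{(qr)}(s+\delta)$ for all $s\in\R$.
\end{lemma}

\begin{proof}
The two sides are the sums of $T$ over the two lists
\[
s+\frac aq+\frac br\quad(0\leq a<q,\ 0\leq b<r),\qquad\qquad s+\delta+\frac c{qr}\quad(0\leq c<qr).
\]
As $q$ and $r$ are coprime, $qr\delta$ is an integer, and each list represents every element of $(s+\frac1{qr}\Z)/\Z$ exactly once. So the lists have the same fractional parts. They also have the same mean, namely $s+1-\frac1{2q}-\frac1{2r}$. Therefore their integer parts, say $k_1,\ldots,k_{qr}$ and $k'_1,\ldots,k'_{qr}$, have the same sum.

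The second list lies in an interval of length less than $1$, so all $k_i'$ belong to $\{J,J+1\}$ for some integer $J$. Let $L$ be the affine function that agrees with $T$ at $J$ and $J+1$. For $k\in\Z$ we have $T(k)-L(k)=(k-J)(k-J-1)/2\geq0$. Thus
\[
\sum_iT(k_i)\geq\sum_iL(k_i)=\sum_iL(k_i')=\sum_iT(k_i').\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pinch}]
By Lemma~\ref{lem:pinch} and \eqref{eq:split}, we have $F_{(\bu,q,r)}(t)\geq F_{(\bu,qr)}(t+\delta)$ for all $t$. By Theorem~\ref{thm:formula}, replacing the last two multiplicities by their product does not increase the rank. Do this $l-k-1$ times.
\end{proof}

\section{Maps of Seifert homology spheres}\label{sec:maps}

The following proposition contains all that we need to know about maps.

\begin{proposition}\label{prop:maps}
Let $Y=\Sigma(p_1,\ldots,p_l)$, with all $p_j\geq2$, have infinite fundamental group. Let $Y'=\Sigma(q_1,\ldots,q_k)$, and put $P=\prod_jp_j$ and $Q=\prod_iq_i$. If $f:Y'\to Y$ has non-zero degree, then $|\deg f|=Q/P$, and there is a partition $\{1,\ldots,k\}=I_1\sqcup\cdots\sqcup I_l$ such that $p_j$ divides $Q_j=\prod_{i\in I_j}q_i$ for every $j$.
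\end{proposition}

We first deduce the main theorem from it.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $\pi_1(Y)$ is finite, then $Y$ is $S^3$ or $\Sigma(2,3,5)$ and $\rank\HFred(Y)=0$. We may thus assume that $\pi_1(Y)$ is infinite and $\deg f\neq0$. In the notation of Proposition~\ref{prop:maps}, apply Theorem~\ref{thm:pinch} to each block $I_j$, and then Theorem~\ref{thm:branched} to each multiplicity $Q_j$. This gives
\[
\rank\HFred(Y')\geq\rank\HFred(\Sigma(Q_1,\ldots,Q_l))\geq\Bigl(\prod_{j=1}^l\frac{Q_j}{p_j}\Bigr)\rank\HFred(Y),
\]
and the product is $Q/P=|\deg f|$.
\end{proof}

\subsection{Standard facts}\label{ss:fuchsian}
See \cite{NR,S} for the Seifert manifolds and Fuchsian groups below, and \cite[Chapter VII]{B} for the homology of groups. There are integers $a_j$ with $\sum_ja_j/p_j=1/P$, and in particular $\gcd(a_j,p_j)=1$, such that
\[
\pi_1(\Sigma(\bp))=\langle h,g_1,\ldots,g_l\mid h\text{ central},\ g_j^{p_j}=h^{a_j},\ g_1\cdots g_l=1\rangle .
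\]
The quotient $\Gamma_\bp=\pi_1(\Sigma(\bp))/\langle h\rangle$ is the fundamental group of the base orbifold $S_\bp$, a sphere with cone points of orders $p_j$. Call $\bp$ \emph{hyperbolic} if it has at least three entries greater than $1$ and these entries are not exactly $2,3,5$. If $\bp$ is not hyperbolic, then $\pi_1(\Sigma(\bp))$ and $\Gamma_\bp$ are finite. If $\bp$ is hyperbolic, then $\Sigma(\bp)$ is aspherical, $h$ has infinite order, and $\Gamma_\bp$ is a cocompact Fuchsian group with $S_\bp=\mathbb H^2/\Gamma_\bp$. In the following list all tuples are hyperbolic, and homology has real coefficients.

\smallskip
\noindent\textbf{(a)} Every element of finite order in $\Gamma_\bp$ is conjugate to a power of some $g_j$. Every subgroup of finite index has trivial centralizer in $\Gamma_\bp$.

\smallskip
\noindent\textbf{(b)} Since $\Gamma_\bp$ acts properly on $\mathbb H^2$, its real homology is that of the sphere $\mathbb H^2/\Gamma_\bp$, naturally with respect to equivariant maps. Define the \emph{degree} $d(\phi)\geq0$ of a homomorphism $\phi:\Gamma_\bq\to\Gamma_\bp$ by $\phi_*[S_\bq]=\pm d(\phi)[S_\bp]$. It is multiplicative under composition. If $r_j\mid p_j$ for all $j$, the \emph{reduction} $\Gamma_\bp\to\Gamma_\br$, $g_j\mapsto g_j$, has degree $1$, because it is induced by an orbifold map which is the identity on the underlying sphere. Reordering a tuple, or inserting or deleting entries equal to $1$, does not change the orbifold.

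\smallskip
\noindent\textbf{(c)} Every endomorphism $\alpha$ of $\Gamma_\bp$ has $d(\alpha)\leq1$. We recall the argument, which is that of Gromov and Thurston \cite{G}. Fix $o\in\mathbb H^2$. The signed area of the geodesic triangle $(\gamma_0o,\gamma_1o,\gamma_2o)$ is a $2$-cocycle on $\Gamma_\bp$. It is bounded by $\pi$ and takes the value $\area(S_\bp)>0$ on $[S_\bp]$. If the cycle $z=\sum\lambda_\sigma\sigma$ represents $[S_\bp]$, evaluation on $\alpha^m_*z$ gives $d(\alpha)^m\area(S_\bp)\leq\pi\sum|\lambda_\sigma|$ for all $m\geq1$.

\smallskip
\noindent\textbf{(d)} Suppose that $f:\Sigma(\bq)\to\Sigma(\bp)$ sends the fiber class $h'\in\pi_1(\Sigma(\bq))$ to $h^n$, and let $\phi:\Gamma_\bq\to\Gamma_\bp$ be the induced homomorphism. With $Q=\prod_iq_i$, we have
\begin{equation}\label{eq:degrees}
|\deg f|=|n|\,d(\phi),\qquad \frac{d(\phi)}{P}=\frac{|n|}{Q}.
\end{equation}
These are the usual rules for degrees and Euler numbers; compare \cite[Theorem 1.2]{NR}. Indeed, the Hochschild--Serre spectral sequence of the central extension $\langle h\rangle\to\pi_1(\Sigma(\bp))\to\Gamma_\bp$ identifies $H_3(\Sigma(\bp))$ with $H_2(\Gamma_\bp)\otimes H_1(\langle h\rangle)$. The fundamental class corresponds to $\pm[S_\bp]\otimes[h]$, and the differential $H_2(\Gamma_\bp)\to H_1(\langle h\rangle)$ sends $[S_\bp]$ to $\pm[h]/P$. To check both constants, pass to a torsion-free subgroup of finite index $N$ in $\Gamma_\bp$: the corresponding $N$-fold cover of $\Sigma(\bp)$ is a circle bundle over a surface, with Euler number $\pm N/P$. Naturality of the spectral sequence gives \eqref{eq:degrees}.

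\subsection{The degree on the base}
For homomorphisms induced by fiber-preserving branched covers, the next lemma is proved in \cite[Section 8]{KL} by Agol's Riemann--Hurwitz argument. Passing to prime powers lets us treat all homomorphisms at once.

\begin{lemma}\label{lem:base}
If $\bp$ and $\bq$ are hyperbolic tuples, then every homomorphism $\phi:\Gamma_\bq\to\Gamma_\bp$ has $d(\phi)\leq1$.
\end{lemma}

\begin{proof}
We may assume that all $p_j\geq2$. Let $r_j$ be the largest prime power dividing $p_j$. The tuple $\br$ is hyperbolic. Otherwise it would be $(2,3,5)$ up to order, so no prime larger than $5$ would divide $P$, and coprimality would force $\bp=\br$.

Let $\psi:\Gamma_\bq\to\Gamma_\br$ be $\phi$ followed by reduction, and let $s_i$ be the order of the image under $\psi$ of the $i$th generator of $\Gamma_\bq$. Then $s_i\mid q_i$, and $\psi$ is the reduction $\Gamma_\bq\to\Gamma_\bs$ followed by a homomorphism $\chi:\Gamma_\bs\to\Gamma_\br$. If $\Gamma_\bs$ is finite, then $d(\phi)=d(\psi)=0$. Otherwise $\bs$ is hyperbolic, and $d(\chi)=d(\phi)$ by (b).

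By (a), each $s_i$ divides some $r_j$. The $s_i$ are pairwise coprime and the $r_j$ are prime powers, so those $s_i$ which exceed $1$ divide \emph{distinct} $r_j$. Hence (b) provides a homomorphism $\Gamma_\br\to\Gamma_\bs$ of degree $1$. Following it by $\chi$, we obtain an endomorphism of $\Gamma_\br$ of degree $d(\phi)$. Now apply (c).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:maps}]
The subgroup $f_*\pi_1(Y')$ has finite index in $\pi_1(Y)$, since otherwise $f$ would lift to a non-compact cover and have degree zero. In particular $\pi_1(Y')$ is infinite, so $\bp$ and $\bq$ are both hyperbolic. Write $h'$, $g_i'$, $a_i'$ for the data in the presentation of $\pi_1(Y')$. The image of $h'$ in $\Gamma_\bp$ centralizes a subgroup of finite index, so $f_*(h')=h^n$ for some $n$ by (a). Let $\phi:\Gamma_\bq\to\Gamma_\bp$ be the induced homomorphism. By \eqref{eq:degrees} and Lemma~\ref{lem:base},
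\begin{equation}\label{eq:bound}
0<|n|P\leq Q.
\end{equation}

For each $i$, the element $\phi(g_i')$ has finite order. By (a), $f_*(g_i')$ is conjugate to $g_j^uh^v$ for some $j$ and some integers $u,v$. Choose such a $j$ and put $i$ in $I_j$. Raising both elements to the power $q_ip_j$ gives powers of the central element $h$, and comparing exponents gives
\[
na_i'p_j=q_i(ua_j+vp_j).
\]
Since $a_i'$ is coprime to $q_i$, it follows that
\begin{equation}\label{eq:divides}
q_i\mid np_j\qquad\text{for all } i\in I_j.
\end{equation}
The $q_i$ are pairwise coprime, so $Q\mid nP$. By \eqref{eq:bound} we get $|n|P=Q$, and then \eqref{eq:degrees} gives $d(\phi)=1$ and $|\deg f|=Q/P$.

Finally, fix $j$. By \eqref{eq:divides}, every $q_i$ with $i\notin I_j$ divides $|n|P/p_j=Q/p_j$. Their product $Q/Q_j$ therefore divides $Q/p_j$, which means that $p_j\mid Q_j$.
\end{proof}

\section{Discussion}\label{sec:discussion}

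\subsection{Delta sequences}
Each of our three comparisons has an antecedent in \cite{KL}. The $n$ translates in Section~\ref{sec:branched} correspond to their $n$ disjoint embeddings. The two injections in Section~\ref{sec:order} correspond to the positive and negative halves of their immersion. The integer $qr\delta=(q-1)(r-1)/2$ also occurs in their treatment of pinches, where it counts the gaps of the semigroup generated by $q$ and $r$. Theorem~\ref{thm:formula} removes the need to track the order in which positive and negative values of $\Delta$ occur, and convexity replaces the control functions. On the other hand, we have only treated $\HFred$, while the embeddings of \cite{KL} also give an inequality for $\widehat{HF}$ under branched covers.

\subsection{Splicing}
The formula also yields the sharper pinch inequality of Karakurt, Lidman and Tweedy. The statement below is the case of \cite[Corollary 1.4]{KLT} in which the splice is itself Seifert fibered. It was not needed above.

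\begin{proposition}
Let $(\bu,\bv)$ be a tuple, and let $U$ and $V$ be the products of the entries of $\bu$ and of $\bv$. Then
\[
\rank\HFred(\Sigma(\bu,\bv))\geq\rank\HFred(\Sigma(\bu,V))+\rank\HFred(\Sigma(U,\bv)).
\]
\end{proposition}

\begin{proof}
The values of $w_\bv$ represent each element of $\frac1V\Z/\Z$ once. Hence the number $\delta$ defined by $V\delta=\sum_{y\in B_\bv}w_\bv(y)-\sum_{c=0}^{V-1}c/V$ lies in $\frac1V\Z$. As in Lemma~\ref{lem:pinch}, the integer parts of the lists $s+w_\bv(y)$ and $s+\delta+c/V$ have the same sum. Since $T(s+1)-T(s)=\lfloor s\rfloor$, the function $D(s)=F_\bv(s)-F_{(V)}(s+\delta)$ has period $1$. The values of $w_\bu$ represent each element of $\frac1U\Z/\Z$ once, so \eqref{eq:split} gives
\[
F_{(\bu,\bv)}(t)-F_{(\bu,V)}(t+\delta)=\sum_{c=0}^{U-1}D\Bigl(t+\frac cU\Bigr)=F_{(U,\bv)}(t)-F_{(U,V)}(t+\delta).
\]
The middle expression has period $1/U$, and $F_{(U,V)}(t+\delta)=0$ when $0\leq t+\delta<1/U$. The common value is therefore at least $\min F_{(U,\bv)}$ for every $t$. Apply Theorem~\ref{thm:formula}.
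\end{proof}

\end{document}
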